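# The Optimal Speed of Deterministic Function Computation with Chemical Reaction Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Doty, and Soloveichik proved that chemical reaction networks (CRNs) compute exactly the semilinear functions without error, and that expected time $O(\log^5 n)$ suffices to converge on $n$ input molecules. We determine the optimal time for every semilinear function, up to a constant factor.

Call $f:\mathbb N^k\to\mathbb N^l$ *box-affine* if, for some $m$, it becomes affine once the values $\min(x_i,m)$ are fixed. The optimal expected convergence time is $O(1)$ for functions that are constant outside a finite set, $\Theta(\log n)$ for all other box-affine functions, and $\Theta(\log^2 n)$ for all remaining semilinear functions.

The lower bounds survive a constant probability of error. In fact, any function computed with bounded error in time $o(\log^2 n)$ is box-affine. Approximation does not help either: for functions such as $\lfloor x/2\rfloor$ and $\max(x_1,x_2)$, time $o(\log^2 n)$ does not even give additive accuracy $n^{1/2-\varepsilon}$.

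## 1 Introduction

A molecular program is useful only if it finishes in reasonable time. In a well-mixed solution, speed depends on abundance. A molecule finds a common partner at once, but two particular molecules among $n$ need time of order $n$ to meet. Exact arithmetic on molecular counts is therefore delicate, since the answer depends on every last molecule.

Chemical reaction networks (CRNs) model this setting. Building on the work of Angluin, Aspnes, and Eisenstat on population protocols [3, 4], Chen, Doty, and Soloveichik [8] showed that CRNs compute exactly the semilinear functions without error. They also showed that, given a few helper molecules such as a leader, each of these functions can be computed in expected time $O(\log^5 n)$. This bounds the time to *converge*, after which the output does not in fact change. (Their theorem is worded in terms of reaching a stable configuration, but its proof bounds convergence; see the discussion in [5].)

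We know of no better general bound for functions. The closest result is the register machine of [4], which performs an arithmetic operation in time $O(\log^2 n)$, but only after an initialization of polylogarithmic length. Later work has mostly varied the model, by removing the leader [11, 15] or by letting the number of states grow with $n$ [1, 10, 13]. The linear lower bounds of Belleville, Doty, and Soloveichik [5] apply to leaderless protocols and to the time until a change of output becomes impossible. They do not constrain convergence.

Consider three functions of one variable. The reaction $X\to2Y$ computes $2x$ in time $O(\log n)$. The reaction $2X\to X+Y$ computes $\max(x-1,0)$, and $2X\to Y$ computes $\lfloor x/2\rfloor$. The last two both take linear time, because the final two molecules must find each other. Are the two functions equally hard?

They are not. We show that the semilinear functions fall into exactly three classes (Theorem 4.6).

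| Class | Examples | Optimal time |
|---|---|---|
| constant outside a finite set | $\min(x,7)$ | $O(1)$ |
| other box-affine | $2x$; $\max(x-1,0)$; $x_2$ if $x_1=3$, else $0$ | $\Theta(\log n)$ |
| other semilinear | $\lfloor x/2\rfloor$; $x\bmod 3$; $\max(x_1,x_2)$ | $\Theta(\log^2 n)$ |

The lower bounds allow any initial context, any rate constants, reactions of any order, and error probability $1/5$. Below time $\log^2 n$, errors add no power at all: every function so computed is box-affine, and in particular semilinear (Theorem 3.4). There is also a sharp threshold in accuracy. The reactions $X\to Y$ and $X\to\emptyset$ halve a count to within $O(\sqrt n)$ in logarithmic time, yet no CRN halves it to within $n^{1/2-\varepsilon}$ in time $o(\log^2 n)$ (Theorem 3.5).

The $\log^2 n$ lower bounds have a common cause. A few extra input molecules can hide in the fluctuations of the abundant species. When one of these species is about to become rare, the reactions that deplete it can carry the surplus to other species, multiplying it by at most a constant. Depletion takes time $\Omega(\log n)$, and the surplus must be multiplied $\Omega(\log n)$ times before it becomes visible. Until then, the CRN responds to it linearly and with integer coefficients. Adding and deleting reactions in order to exhibit linear behavior is the idea behind the "surgery" of [7, 12, 5]. There it produces one possible execution. Here it must preserve the probability distribution of executions.

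For the upper bounds we use the architecture of [4, 8], in which a leader drives a fast computation and a slow one corrects its rare errors. Inside it we run a division routine that needs only rough estimates of its operands. We also use a Pólya urn to single out one molecule from a set of unknown size in time $O(\log n)$.

## 2 Preliminaries

We write $\|\cdot\|$ for the $\ell_1$ norm, $e_i$ for unit vectors, and $\log$ for $\log_2$. Constants may depend on the CRN and the function, but not on the input.

A set $\{b+\sum_r n_ru_r: n_r\in\mathbb N\}$, given by finitely many vectors $b,u_r\in\mathbb N^k$, is *linear* with *periods* $u_r$. Finite unions of linear sets are *semilinear*, and so are functions with semilinear graphs. The semilinear sets are those definable in Presburger arithmetic, which is a decidable theory. Equivalently, they are the Boolean combinations of conditions $z(x)\ge0$ and $z(x)\equiv0\pmod{d'}$, where $z$ is an affine form with integer coefficients [14, 16].

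**Lemma 2.1** ([8, Section 4])**.** *If $f:\mathbb N^k\to\mathbb N^l$ is semilinear, then $\mathbb N^k$ is a finite union of linear sets, on each of which $f$ agrees with an affine function with rational coefficients.*

Hence there are integer affine forms $z_{i,j}$ and an integer $d\ge1$ such that
$$f_j(x)=z_{i(x),j}(x)/d,\tag{1}$$
where the index $i(x)$ is determined by finitely many inequalities and congruences. We may give the congruences nonnegative coefficients.

For $m\ge1$, an *$m$-box* is a fiber of the map $x\mapsto(\min(x_i,m))_{i\le k}$. Its *free* coordinates are those with $x_i\ge m$. A function is *box-affine* if, for some $m$, it is affine on each $m$-box. Any larger $m$ then works too. On the box with least element $u$ we have
$$f(x)=f(u)+\sum_{i\text{ free}}(x_i-m)\,a_i(u),\tag{2}$$
and $a_i(u)\in\mathbb N^l$ because $f$ takes values in $\mathbb N^l$. Put
$$\Delta_{ij}f(x)=f(x+e_i+e_j)-f(x+e_i)-f(x+e_j)+f(x),$$
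allowing $i=j$. Then $f$ is box-affine if and only if, for some $m$, $\Delta_{ij}f(x)=0$ whenever $x_i,x_j\ge m$. A function is *almost constant* if it is constant outside a finite set.

### 2.1 Chemical reaction networks

We use the model of [8]. A CRN has a finite set $\Lambda$ of species and a finite set $R$ of reactions. A reaction $\alpha$ has reactants $r_\alpha\in\mathbb N^\Lambda$, products $p_\alpha\in\mathbb N^\Lambda$, and a rate constant $k_\alpha>0$. It can fire in a configuration $c\ge r_\alpha$, and doing so adds $\nu_\alpha=p_\alpha-r_\alpha$ to $c$.

A *chemical reaction computer* (CRC) is a CRN with input species $X_1,\dots,X_k$, different output species $Y_1,\dots,Y_l$, and a fixed multiset of non-input molecules called the *initial context*. On input $x$ it starts with this context and $x_i$ copies of each $X_i$. Its output is the vector of counts $\#Y_j$. It *stably computes* $f$ if every configuration reachable on input $x$ can reach one whose output is $f(x)$ and cannot be changed by any sequence of reactions.

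### 2.2 Kinetic model

Let $n=\|x\|$. As in [8, Section 4], the volume and the molecular count are linear in $n$. We take the volume to be $v=n+1$; any other constant factor can be absorbed into the rate constants. We require of every CRC that $\|c\|\le Kv$ for all reachable $c$, with $K$ constant. An execution is a trajectory of the Markov process in which $\alpha$ fires at the rate given by its *propensity*
$$\rho_\alpha(c,v)=k_\alpha\,v^{1-\|r_\alpha\|}\prod_{S\in\Lambda}\binom{c(S)}{r_\alpha(S)}.$$
There is thus a constant $C\ge1$ such that, in reachable configurations,
$$\rho_\alpha\le Cv,\qquad \rho_\alpha\le C\,c(S)\ \text{ if } e_S\le r_\alpha,\qquad \rho_\alpha\le C\,\frac{c(S)c(S')}{v}\ \text{ if } e_S+e_{S'}\le r_\alpha.\tag{3}$$

### 2.3 Convergence time

The *convergence time* of an execution is the least time from which its output always equals $f(x)$. The *expected convergence time* of a CRC is the maximum of its expectation over $\|x\|\le n$.

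Our lower bounds need less. Let $t(n)$ be nondecreasing. A CRC *computes $f$ to accuracy $a(n)$ in time $t(n)$* if, for all but finitely many $x$ and each $t\ge t(\|x\|)$, the output at time $t$ is within $a(\|x\|)$ of $f(x)$ with probability at least $4/5$. When $a=0$ we say that it computes $f$ *with bounded error*. By Markov's inequality, expected convergence time $t(n)$ implies computation with bounded error in time $5t(n)$.

## 3 Only box-affine functions can be computed in time $o(\log^2 n)$

Fix a CRC, and let $\lambda\ge1$ bound every $\|\nu_\alpha\|$. We first record that large counts decay at most exponentially fast. Estimates of this kind appear in [9].

**Lemma 3.1.** *Let $\tau_0=1/(48\lambda C|R|)$. With probability $1-n^{-\omega(1)}$, the following hold during $[0,\log^2n]$ for all real $a\ge\sqrt n$.*

*(a) For $\ell\ge\tau_0$, in any interval of length at most $\ell$, each reaction fires at most $12a\ell$ times from configurations where its propensity is at most $a$.*

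*(b) A count that is at least $a$ stays at least $a/2$ for the next $\tau_0$ units of time.*

*Proof.* Cut time into blocks of length $\tau_0$, and first let $a$ be a power of two. In one block, the number of firings in question is dominated by a Poisson variable of mean $a\tau_0$. It exceeds $2a\tau_0$ with probability at most $e^{-a\tau_0/3}$. Take a union bound over blocks, reactions, and powers of two. Part (a) follows by rounding $a$ up and covering the interval by at most $3\ell/\tau_0$ blocks.

A violation of (b) needs more than $a/(2\lambda)$ firings that consume the species while its count is at most $2a$. By (3), these have propensity at most $2Ca$. Part (a) allows only $24|R|Ca\tau_0=a/(2\lambda)$ of them. ∎

The following lemma is our main tool. Given $\beta>0$, call coordinate $i$ of $x$ *heavy* if $x_i\ge\beta\|x\|$. We identify $h\in\mathbb N^k$ with a multiset of input molecules.

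**Lemma 3.2.** *For all $\beta>0$ and $0<\varepsilon<1/2$ there is $\delta>0$ with the following property. Let $n=\|x\|$ be large, let $t\le\delta\log^2n$, and let $c$ be the execution on $x$. There is a random integer matrix $M$, determined by $c$, such that for every $h\in\mathbb N^k$ supported on heavy coordinates with $\|h\|\le n^{1/2-\varepsilon}$, the execution $c'$ on $x+h$ satisfies*
$$d_{\rm TV}(c'_t,\;c_t+Mh)\le n^{-\delta}.$$
*If $t\le\delta\log n$, the same bound holds with $h$ in place of $Mh$.*

*Proof.* Put $\gamma=\varepsilon/12$.

*Step 1: plans.* Let $U\subseteq\Lambda$ and $F\subseteq R$. Call $S\in U$ *removable* if there is $\mu^S\in\mathbb Z^F$ such that $e_S+\sum_\alpha\mu^S_\alpha\nu_\alpha$ vanishes on $U$. Fix such vectors, and for $g\in\mathbb Z^\Lambda$ define
$$\mu_{U,F}(g)=\sum_{S\text{ removable}}g(S)\mu^S,\qquad \Phi_{U,F}(g)=g+\sum_{\alpha\in F}\mu_{U,F}(g)_\alpha\,\nu_\alpha.$$
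These are integer linear maps. If $g$ vanishes on the non-removable species of $U$, then $\Phi_{U,F}(g)$ vanishes on $U$. If $g$ vanishes on all of $U$, then $\Phi_{U,F}(g)=g$. Let $B\ge2$ be a constant exceeding the operator norms of all these maps, the number of pairs $(U,F)$, and $|\Lambda|+\lambda|R|$.

Divide $[0,t]$ into $J=\lfloor\gamma\log_Bn\rfloor$ equal *epochs*. For small $\delta$, each has length at most $\tau=\tau_0\lfloor\gamma\log n\rfloor$. On the event of Lemma 3.1,
$$\text{a count of at least } n^{1-8\gamma}\text{ falls by a factor of at most } n^\gamma\text{ in time }\tau.\tag{4}$$

A *plan* is a sequence $\pi=(U_j,F_j)_{j=1}^J$. There are at most $n^\gamma$ plans. A plan defines
$$g_0=h,\qquad \mu_j=\mu_{U_j,F_j}(g_{j-1}),\qquad g_j=\Phi_{U_j,F_j}(g_{j-1}).$$
Thus $g_J=M_\pi h$ for an integer matrix $M_\pi$, and
$$\|h\|+\lambda\sum_j\|\mu_j\|\le D:=3\lambda n^{1/2-11\gamma}.\tag{5}$$

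For a parameter $\sigma\in[1,2]$, set $\theta_j=\sigma n^{1-6\gamma}B^{-j}$. These thresholds lie in $[n^{1-7\gamma},2n^{1-6\gamma}]$ for $0\le j\le J$. The *plan of an execution* is defined as follows:

- $U_j$ is the set of species with count below $\theta_j$ at the end of epoch $j$;
- $F_j$ is the set of reactions that fire at least $\theta_j$ times in epoch $j$.

Define $U_0$ in the same way at time $0$.

Call an execution *good* if it satisfies Lemma 3.1 and none of the $J(|\Lambda|+|R|)$ numbers that define its plan is within $D$ of its threshold. For uniformly random $\sigma$, the latter condition fails with probability $O(JD/n^{1-7\gamma})$. So we can fix $\sigma$, independently of $h$, such that $c$ is good with probability $1-O(n^{-1/2})$. Let $M=M_\pi$, where $\pi$ is the plan of $c$.

*Step 2: the surplus avoids rare species.* We claim that, for the plan of a good execution, $g_j$ vanishes on $U_j$ for every $j$. This is true for $j=0$, since $\beta n>\theta_0$. For the induction step it suffices to show that the set $I$ of non-removable species of $(U_j,F_j)$ is contained in $U_{j-1}$.

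By (4), species in $U_j$ have count below $2n^{1-5\gamma}$ throughout epoch $j$. By (3) and Lemma 3.1(a), a reaction with two or more reactant molecules in $U_j$ fires $O(n^{1-10\gamma}\log n)$ times in this epoch. This is less than $\theta_j$, so every $\alpha\in F_j$ has at most one reactant molecule in $U_j$.

Suppose some $\alpha\in F_j$ lowers the total count of $I$. Then its one reactant in $U_j$ is some $S\in I$, and it has no product in $I$. The restriction of $e_S+\nu_\alpha$ to $U_j$ is therefore supported on removable species. Removing those shows that $S$ is removable, a contradiction.

So only reactions outside $F_j$ lower the total count of $I$. At the start of the epoch, that total was at most $(|\Lambda|+\lambda|R|)\theta_j<\theta_{j-1}$. This proves the claim.

*Step 3: a coupling for each plan.* Fix an arbitrary plan $\pi$. We define two laws, $\mathbb P_\pi$ and $\mathbb Q_\pi$, for a pair of executions $(c,c')$ started from $x$ and $x+h$. Write $\rho_\alpha$ and $\rho'_\alpha$ for their propensities.

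At the start of epoch $j$, set the *debt* of $\alpha$ to $(\mu_j)_\alpha$, or to zero if $\alpha\notin F_j$. Call $\alpha$ *open* if all its reactants and products have count at least $n^{1-8\gamma}$ in $c$. Call the pair *safe* if $c(S)\ge n^{1-9\gamma}$ wherever $c'(S)\ne c(S)$. Until the pair is first unsafe, it moves as follows.

- If $\alpha$ is open and has nonzero debt, it makes *solo* firings at rate $s_\alpha=n^{-1/2}\rho_\alpha$. Otherwise $s_\alpha=0$. A solo firing takes place only in $c'$ if the debt is positive, and only in $c$ if it is negative. It moves the debt one step toward zero.
- Each $\alpha$ also fires in both executions together. Under $\mathbb P_\pi$ it does so at the rate $a_\alpha$ that makes its total rate in $c$ equal to $\rho_\alpha$. Under $\mathbb Q_\pi$ it does so at the rate $a'_\alpha$ that makes its total rate in $c'$ equal to $\rho'_\alpha$.

From the first unsafe moment on, $c$ and $c'$ run independently at their true rates. Thus $c$ has its true law under $\mathbb P_\pi$, and $c'$ has its true law under $\mathbb Q_\pi$.

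Before that moment, $\|c'-c\|\le D$ by (5). The volumes also differ by at most $D$. Hence
$$|\rho'_\alpha-\rho_\alpha|=\rho_\alpha\cdot O\Big(\frac Dn+\sum_S\frac D{c(S)}\Big),$$
where the sum is over reactants $S$ with $c'(S)\neq c(S)$. By safety, both $a_\alpha$ and $a'_\alpha$ equal $(1+o(1))\rho_\alpha$. They are therefore nonnegative and vanish together. When they are positive, (3) gives
$$\frac{(a_\alpha-a'_\alpha)^2}{a'_\alpha}=O\Big(\frac{D^2}{n^{1-9\gamma}}+\frac{s_\alpha^2}{\rho_\alpha}\Big)=O\big(n^{-13\gamma}+n^{-1/2}s_\alpha\big).$$

The two laws differ only in these rates. By the likelihood formula for jump processes, their relative entropy is the $\mathbb P_\pi$-expected time integral of $\sum_\alpha\big(a_\alpha\ln(a_\alpha/a'_\alpha)-a_\alpha+a'_\alpha\big)$. Each term is at most $(a_\alpha-a'_\alpha)^2/a'_\alpha$. The expected integral of $\sum_\alpha s_\alpha$ is the expected number of solo firings, which is at most $D$. So the relative entropy is $O(tn^{-13\gamma}+n^{-1/2}D)=O(n^{-11\gamma})$, and Pinsker's inequality gives
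$$d_{\rm TV}(\mathbb P_\pi,\mathbb Q_\pi)=O(n^{-5\gamma}).\tag{6}$$

*Step 4: the debts are paid.* Work under $\mathbb P_\pi$. Consider the firings of $\alpha$ in epoch $j$, joint or solo, made while $\alpha$ is open, its debt is nonzero, and the pair has always been safe. Each is solo with conditional probability at least $n^{-1/2}/2$. Since $D=o(n^{1/2-7\gamma})$, a Chernoff bound shows that only with probability $n^{-\omega(1)}$ do $n^{1-7\gamma}/2$ such firings occur with at most $D$ of them solo. Exclude this event for all $j$ and $\alpha$.

Suppose now that $c$ is good and has plan $\pi$. We show by induction that the pair stays safe and that $c'-c=g_j$ at the end of epoch $j$.

By Step 2, epoch $j$ begins with $c'-c$ supported on species of count at least $\theta_{j-1}\ge n^{1-8\gamma}$. A solo firing changes $c'-c$ only in species whose count was at least $n^{1-8\gamma}$ just before it. By (4), the pair is safe throughout the epoch.

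Next we count the firings of non-open reactions in $c$ during the epoch. By (3) and Lemma 3.1(a), only $O(n^{1-8\gamma}\log n)$ firings have a reactant of count below $2n^{1-8\gamma}$. Any other firing of a non-open reaction raises $\min(c(S),\lceil n^{1-8\gamma}\rceil)$ for some product $S$. This quantity is lowered only by firings of the first kind, and by at most $\lambda$ each time. So there are $O(n^{1-8\gamma}\log n)$ non-open firings in all.

Each $\alpha\in F_j$ therefore fires at least $n^{1-7\gamma}/2$ times while open. If its debt never reached zero, the excluded event would occur. So all debts are paid, and $c'-c$ ends the epoch at $g_{j-1}+\sum_\alpha(\mu_j)_\alpha\nu_\alpha=g_j$.

We conclude that $c'_t=c_t+M_\pi h$. Moreover, $c'$ also has plan $\pi$, since its counts and firing numbers are within $D$ of those of $c$.

*Step 5: summing over plans.* For any $A\subseteq\mathbb Z^\Lambda$, (6) and Step 4 give
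$$\begin{aligned}\Pr[c'_t\in A]&=\sum_\pi\mathbb Q_\pi[c'_t\in A,\ c'\text{ has plan }\pi]\\
&\ge\sum_\pi\Big(\Pr[c_t+M_\pi h\in A,\ c\text{ is good with plan }\pi]-O(n^{-5\gamma})\Big)\\
&\ge\Pr[c_t+Mh\in A]-O(n^{-4\gamma}).\end{aligned}$$
This proves the first statement. If $t\le\tau$, then by (4) the heavy input species belong to no $U_j$ of a good execution. In that case $Mh=h$, which proves the second. ∎

Over a shorter time, the response to rare input species is additive too. We use a coupling of four executions, of a kind familiar from sensitivity analysis [18].

**Lemma 3.3.** *There is $\delta>0$ such that, for $t\le\delta\log\|x\|$, executions $c^0,c^1,c^2,c^3$ on inputs $x,\ x+e_i,\ x+e_i,\ x+2e_i$ can be coupled so that $c^0_t+c^3_t=c^1_t+c^2_t$ with probability $1-o(1)$.*

*Proof.* The identity holds initially, and the volumes satisfy it too. While it holds, let $Z$ be $2$ plus the largest distance between two of the configurations. On the convex set $\{c\ge0,\ v\ge n+1,\ \|c\|\le Kv\}$, the first derivatives of $\rho_\alpha(c,v)$ are $O(1)$ and the second derivatives are $O(1/n)$. So the four propensities of $\alpha$ differ by $O(Z)$, and
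$$|\rho^0_\alpha+\rho^3_\alpha-\rho^1_\alpha-\rho^2_\alpha|=O(Z^2/n).$$

Fire $\alpha$ in all four executions at the least of the four rates. Use as much as possible of the remaining rates to fire it simultaneously in one of $c^0,c^3$ and one of $c^1,c^2$. Both kinds of move preserve the identity. The rest of the rate, $O(Z^2/n)$ in total, goes to single firings. After a single firing, freeze $Z$ at its previous value and run the executions independently.

The variable $Z$ grows by at most $\lambda$ at a time, at rate $O(Z)$. By Grönwall's inequality, $\mathbb E Z_t^2\le16e^{O(t)}$. A single firing thus occurs by time $t$ with probability $O(te^{O(t)}/n)$, which is $o(1)$ for small $\delta$. ∎

These two local statements determine the global shape of the function.

**Theorem 3.4.** *Suppose a CRC computes $f:\mathbb N^k\to\mathbb N^l$ with bounded error in time $t(n)$.*

*(i) If $t(n)=o(\log^2n)$, then $f$ is box-affine.*

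*(ii) If $f$ is semilinear and not box-affine, then $t(n)=\Omega(\log^2n)$.*

*(iii) If $f$ is semilinear and not almost constant, then $t(n)=\Omega(\log n)$.*

*Proof.* Fix $\beta$ and take $\varepsilon=1/4$ in Lemma 3.2. For large $\|x\|$, we claim that
$$i,j\text{ heavy and }t(\|x\|+2)\le\delta\log^2\|x\|\quad\Longrightarrow\quad\Delta_{ij}f(x)=0.\tag{7}$$
Let $t=\delta\log^2\|x\|$. For each $h\in\{0,e_i,e_j,e_i+e_j\}$, the output of $c_t+Mh$ equals $f(x+h)$ with probability at least $4/5-o(1)$. With positive probability this holds for all four values of $h$. Since $c_t+Mh$ is affine in $h$, (7) follows.

(i) By (7), $f$ has the following property: for every $\beta>0$, $\Delta_{ij}f(x)=0$ for all but finitely many $x$ in which $i$ and $j$ are heavy. The property passes to the restriction of $f$ to a slice $x_i=\text{const}$. We show by induction on $k$ that it makes $f$ box-affine. The case $k=0$ is trivial.

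Take $\beta=1/(2k)$ and $m$ large. Then $f$ is affine on $\{m,m+1\}^k$. If $x\in[m,\infty)^k$ has largest coordinate $x_i\ge m+2$, then $f(x)=2f(x-e_i)-f(x-2e_i)$. By induction on $\|x\|$, $f$ is affine on $[m,\infty)^k$. The rest of $\mathbb N^k$ is covered by $km$ slices, on each of which $f$ is box-affine. The largest of all these thresholds works for $f$.

(ii) For some $i,j$, the set $\{x:\Delta_{ij}f(x)\ne0\}$ contains points with $\min(x_i,x_j)$ arbitrarily large. This set is Presburger definable, so one of its finitely many linear components contains such points too. Let $b$ be the base of that component and $u$ the sum of its periods. Then $u_i,u_j>0$. For a suitable $\beta$, (7) gives $t(\|x\|+2)>\delta\log^2\|x\|$ at $x=b+su$ for all large $s$. These norms have bounded gaps and $t$ is nondecreasing, so (ii) follows.

(iii) By (ii), we may assume that $f$ is affine on $m$-boxes. Suppose $t(n)/\log n$ tends to zero along some sequence, and take $n$ large in that sequence. For $n/3\le\|x\|\le n-2$ we have two facts. First, $f(x+e_i)=f(x)$ when $x_i\ge\|x\|/(2k)$. This follows from the last part of Lemma 3.2, since $X_i$ is not an output species. Second, $\Delta_{ii}f(x)=0$ for every $i$, by Lemma 3.3.

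By the first fact, all slopes in (2) vanish. Now take $x$ with $\|x\|=\lfloor n/2\rfloor$ in an infinite box, and let $i$ be a coordinate that is not free. By the second fact, $s\mapsto f(x+se_i)$ is affine for $0\le s\le m+1$. Its last two values agree, so it is constant. Thus freeing a coordinate does not change the value of $f$ on an infinite box. All infinite boxes carry the same value, so $f$ is almost constant, a contradiction. ∎

Lemma 3.2 allows perturbations of size nearly $\sqrt n$, so it limits approximation as well.

**Theorem 3.5.** *Let $0<\xi<1/2$. If a CRC computes a semilinear $f$ to accuracy $n^\xi$ in time $o(\log^2n)$, then $f$ is at bounded distance from a box-affine function.*

*Proof.* Choose $\zeta$ and $\varepsilon>0$ with $\xi<\zeta<1/2-\varepsilon$. Fix $\beta$, let $n=\|x\|$ be large, and apply Lemma 3.2 at time $\delta\log^2n$. Consider only vectors $h$ supported on heavy coordinates with $\|h\|\le H:=\lfloor n^\zeta\rfloor$. Call $h$ a *hit* if the output of $c_t+Mh$ is within $2n^\xi$ of $f(x+h)$. Any four such vectors are all hits with positive probability.

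If $0$ and $He_i$ are hits, the output part of $Me_i$ is the integer vector nearest to $(f(x+He_i)-f(x))/H$. Call this vector $A_xe_i$. If $h$ and $h+se_i$ are hits too, then $f(x+h+se_i)-f(x+h)=sA_xe_i+O(n^\xi)$. This relation involves nothing random, so it holds outright. Summing over coordinates gives
$$f(x+h)=f(x)+A_xh+O(n^\xi).\tag{8}$$
If all coordinates of both $x$ and $x+e_j$ are heavy, then $A_x=A_{x+e_j}$. To see this, use (8) at both points to evaluate $f(x+e_j+se_i)-f(x+e_j)$ with $s=\lfloor H/2\rfloor$, and recall that the matrices are integral.

Consider those linear sets of Lemma 2.1 whose periods $u_r$ have a strictly positive sum $u$, and consider their rays $b+su$. For a suitable fixed $\beta$, any two far points of these rays are joined by a lattice path of far points with all coordinates heavy. So $A_x$ is the same matrix $A$ at all far points of the rays.

Apply (8) at $x=b+su$, with $h$ a multiple of $u_r$ of norm $\Theta(H)$. Since $f$ is affine on the linear set, we get $f(b+u_r)-f(b)=Au_r$. Hence $f(x)-Ax$ is constant on each of these linear sets. The other linear sets miss $[m,\infty)^k$ for large $m$. So $f(x)-Ax$ is bounded on $[m,\infty)^k$, and $A$ has entries in $\mathbb N$ because $f\ge0$.

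Semilinearity and (8) pass to slices. Induction on $k$, as in Theorem 3.4(i), now gives a threshold such that on each box $f$ is at bounded distance from a linear map with entries in $\mathbb N$. ∎

The converse follows from Theorem 4.6 below. The example $X\to Y$, $X\to\emptyset$ shows that the statement fails for every $\xi>1/2$.

## 4 The lower bounds can be attained without error

All reactions in this section are unimolecular or bimolecular and have rate constant $1$. The input molecules, a *leader*, and a *marker* form a population of $N=n+2$ *agents*. The species of an agent is a tuple of bounded fields, and $X_i$ is the initial species of an agent of *type* $i$. The only other molecules are the outputs.

For each unordered pair of agent species there is one reaction, a *meeting*, which performs all the two-agent updates described below. Each agent thus has meetings at rate $1$, with uniformly random partners. The other reactions have the forms $A\to A'$, $A\to A'+Y_j$ (*emission*), and $A+Y_j\to A'$ (*absorption*).

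Each agent keeps an *account* $o_j\in[-H',H']$ for each output, where $H'$ is a large constant. Accounts start at zero. Emission raises the account by one and absorption lowers it by one, and neither is allowed to take it out of range. Meetings will only redistribute accounts. So in every reachable configuration,
$$\textstyle\sum_{\text{agents}}o_j=\#Y_j.\tag{9}$$
In particular, the molecular count is always $O(n)$.

Here "with high probability" (w.h.p.) means with probability $1-O(n^{-10})$. We use two standard facts. An epidemic, in which informed agents inform their partners, reaches everyone in time $O(\log n)$ w.h.p. [4]. A nonincreasing count of size $O(n)$, which drops at a rate at least proportional to itself, vanishes in time $O(\log n)$ w.h.p.

We describe fast computations as *programs*. A program has a finite control, held by the leader, which can read the leader's data. Every agent has finitely many bounded data fields. Some of these are *shares* in $[-H,H]$, where $H<H'$ is constant. The sum of a share over all agents is the value of a *register*. There are five instructions.

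- **Update.** Each agent applies a given map to its data. Then the registers are *balanced*: their values are unchanged, and each share ends at distance less than $2$ from the mean. A register with nonnegative shares keeps nonnegative shares.
- **Test.** The leader learns whether some agent's data satisfy a given condition.
- **Toss.** Each agent receives an independent uniform number in $\{0,\dots,15\}$.
- **Select.** A subset of a given nonempty set of non-leader *candidates* is flagged. Whatever the past, it is a singleton with probability at least $1/300$.
- **Print.** The counts $\#Y_j$ are set to the values of given registers with nonnegative shares.

While register values are $O(N)$, balanced shares are bounded. For large enough $H$, one update can therefore replace the registers by fixed integer affine combinations of registers and inputs, with constant terms going to the leader. The maps truncate on overflow, which happens only in failed executions.

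**Lemma 4.1.** *A CRC can execute the first $O(\log n)$ instructions of any program so that, with probability $1-O(n^{-9})$, each is performed as specified and takes time $O(\log n)$.*

*Proof.* We use the phase clock of [4], at first with unbounded phase numbers. The leader starts in phase $1$ and all others in phase $0$. A non-leader adopts its partner's phase if that is larger. The leader advances when it meets an agent in its own phase.

Once the leader enters phase $p$, the agents of phase at least $p$ form an epidemic. So the phase lasts $O(\log n)$ w.h.p. After time $s$ the epidemic has expected size at most $e^s$. Hence, whatever the past, the phase is shorter than $\frac12\ln n$ with probability at most $n^{-1/2}$. For constant $q$, it follows that $q$ consecutive phases last at least $\frac12(q-20)\ln n$ w.h.p.

Group the phases into *rounds* of $q$ phases. Choose $q$ so that a round w.h.p. leaves time for an epidemic followed by any one of the tasks below. Then all agents reach phase $p$ before the leader reaches $p+q$, so it suffices to store phases modulo $3q$. The leader chooses the task of each round, and an agent entering the round copies the task from its partner. Unless stated otherwise, two-agent rules apply only to agents already in the same round. We read the result of a round from each agent as it leaves.

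*Test and toss.* A test is an epidemic started by the agents that satisfy the condition. For a toss, each agent blanks a field on entry, and sixteen competing unimolecular reactions fill it.

*Update.* Each agent applies the map on entry. At a meeting, shares $a,b$ become $\lfloor(a+b)/2\rfloor$ and $\lceil(a+b)/2\rceil$, as in discrete load balancing [6]. Let $\bar a$ be the mean, and suppose the largest share is $a\ge\bar a+2$. Shares are at least $-H$, so a fraction at least $1/(2H+1)$ of them are at most $a-2$. Meeting such a share eliminates a copy of $a$, and the number of copies never grows. So $a$ disappears in time $O(\log n)$ w.h.p. Repeat this at most $2H$ times, and argue likewise for the minimum.

*Print.* In a first round, agents absorb outputs. By (9), at least half the accounts exceed $-H'$, so the outputs vanish in time $O(\log n)$ w.h.p. A second round balances the accounts, which leaves $|o_j|\le1$. In a third, each agent emits as many copies of $Y_j$ as its share.

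*Select.* Let there be $\kappa$ candidates. In a first round they turn red, the leader turns blue, and all others turn white. A white agent that has already entered the second round copies the color of any colored partner, *whichever round that partner is in*. This is an epidemic, so w.h.p. it colors everyone within the round.

Each new color is copied from a uniformly random colored agent, so the process is a Pólya urn. The families of the $\kappa+1$ initially colored agents thus have sizes uniformly distributed over the compositions of $N$ into $\kappa+1$ positive parts. The final number $b$ of blue agents satisfies
$$\mathbb E\,b=\frac N{\kappa+1}\le\frac{N-1}\kappa,\qquad \Pr[b=j]=\binom{N-j-1}{\kappa-1}\Big/\binom{N-1}{\kappa}\le\frac\kappa{N-1}.$$
Put $p=b/(N-1)$. These bounds give $\Pr[\kappa p>4]\le1/4$ and $\Pr[\kappa p<1/4]\le1/4$.

After entering a third round, each candidate notes the color of its next partner. It is flagged if this color is blue and a subsequent toss gives it $0$. Given the colors, a candidate sees blue with probability $p$. Two candidates can both see blue only at different meetings. By the strong Markov property at the earlier meeting, this has probability at most $2p^2$.

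Let $Z$ count the flagged candidates, and put $\mu=\kappa p/16$. Then
$$\Pr[Z=1]\ge\mathbb EZ-\mathbb E[Z(Z-1)]\ge\mu-2\mu^2,$$
which is at least $1/128$ when $1/4\le\kappa p\le4$. Overall, a singleton is flagged with probability at least $1/256-o(1)$.

A union bound over the $O(\log n)$ rounds completes the proof. ∎

We next remove the errors, using a slow backup and the timed trigger of [4, 8]. The accounts allow the backup to take over without disturbing a correct output.

**Lemma 4.2.** *Let $f$ be semilinear. Suppose that, with probability $1-O(n^{-8})$, a program halts within $O(\log n)$ instructions and last prints $f(x)$. Let $G$ be the position of the last print among these instructions. Then some CRC stably computes $f$ with expected convergence time $O((1+\mathbb EG)\log n)$.*

*Proof.* We add three mechanisms to the CRC of Lemma 4.1.

*The backup.* For each inequality, congruence, and form $z_{i,j}$ in (1), every agent has a *weight*. Initially this is the coefficient of its type, the constant term for the leader, and zero for the marker. Weights lie in $[-W,W]$, where $W$ is a large multiple of $d$, and we take $H'\ge W$. The rules are as follows; the first two adapt those of [2].

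1. For a congruence, the leader takes over its partner's weight and adds it to its own, modulo the modulus.
2. For an inequality, the leader takes one unit, of the appropriate sign, from a partner of nonzero weight, provided its own weight stays in range.
3. For $z_{i,j}$, two weights of opposite signs each move one step toward zero. If two positive weights are both non-multiples of $d$, units pass from one to the other until one of them is a multiple.
4. An agent meeting the leader copies the index $i$ indicated by the leader's weights.

An agent's *target* is $b_j=\max(0,\lfloor w/d\rfloor)$, where $w$ is its weight for $z_{i,j}$ and $i$ is its current index.

Rules 1 and 2 and the first part of rule 3 make $O(n)$ changes. So does the second part of rule 3, since it lowers the number of non-multiples, which the first part raises by at most two at a time. Rule 4 therefore makes $O(n^2)$ changes.

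Suppose no change is possible. For an inequality, either all other weights are zero, or the leader holds $\pm W$ and no weight has the opposite sign. So the leader evaluates every condition correctly, and all agents hold the index $i(x)$. The weights for $z_{i(x),j}$ sum to $df_j(x)\ge0$, so they are all nonnegative. At most one is a non-multiple of $d$, and hence none is. The targets $b_j$ therefore sum to $f_j(x)$.

*The trigger.* Each agent has one of the modes *running* $<$ *halted* $<$ *repairing*, and partners adopt the larger of their modes. Only running agents take part in the program. A running leader becomes halted when the program halts. The leader becomes repairing when eight consecutive meetings of its own are with the marker. This event is the *trigger*. It occurs by time $n^4$ with probability $O(n^{-4})$, and from any configuration it occurs within expected time $O(n^8)$.

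*The repair.* When two non-running agents meet, one with $o_j>b_j$ and one with $o_j<b_j$, a unit of account passes from the first to the second. In addition, a repairing agent emits $Y_j$ if $o_j<b_j$ and absorbs $Y_j$ if $o_j>b_j$.

To prove correctness, consider any reachable configuration after the trigger. Once all agents are repairing and the backup has finished, each repair step lowers $\sum|o_j-b_j|$, which is $O(n)$. While this sum is positive, some step is enabled. Indeed, either some $o_j<b_j$, or all $o_j\ge b_j\ge0$ with one inequality $o_j>b_j$ strict, in which case (9) provides a $Y_j$ to absorb. When the sum is zero, the output is $f(x)$ and cannot change.

Enabled steps have rate at least $1/v$, so all this takes expected time $O(n^3)$. Since the trigger can always occur, the CRC stably computes $f$.

For the time bound, suppose the program is executed correctly and halts with output $f(x)$ before the trigger. Once all agents are halted and the backup has finished, accounts and targets have equal sums. Transfers alone then make them equal agent by agent. These stages need $O(n^2)$ steps, each of rate at least $1/v$. Unless the trigger intervenes, they finish by time $n^4$, except with probability $n^{-\omega(1)}$. After that, the trigger has no effect on the output. At time $n^4$ there are therefore three cases.

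1. The trigger has not occurred, and everything has gone as just described. The output converged at the last print, at time $O(G\log n)$.
2. The trigger has occurred. This case contributes $O(n^{-4})\cdot O(n^4+n^3)=O(1)$ to the expectation.
3. The trigger has not occurred, but something has failed. This case contributes $O(n^{-8})\cdot O(n^8)=O(1)$. ∎

It remains to write the programs. The first divides by a constant. As in SRT division [17], it uses redundant digits, so that each digit can be chosen from a rough estimate.

**Lemma 4.3.** *Fix $d\ge1$, and let a register hold a value $z$ with $|z|=O(N)$. In $O(\log n)$ instructions, a program can decide whether $z\ge0$. If so, it can also give $z\bmod d$ to the leader and put $\lfloor z/d\rfloor$ in a register with nonnegative shares.*

*Proof.* Choose a constant $A\ge100$ with $|z|\le(A-2)N$. Set a register $P$ to $1$ and double it until the leader's share is at least $A$. Now $P$ is a power of two with $(A-2)N<P<2(A+2)N$, and the leader's share of $P$ stays above $96$. For any register with $|w|\le2P$, the ratio of the leader's shares of $w$ and $P$ estimates $w/P$ to within $6/96<1/8$.

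Start with registers $u=1$, $w=z$, $y=0$, and with $r=0$ in the leader's control. We maintain
$$w=uz-P(dy+r),\qquad 0\le r<d,\qquad |w|<2P,\qquad w<0\iff z<0.$$
Repeat the following step until $u=P$. The leader can recognize this moment, since before it $u/P\le1/2$.

Let $\omega$ be the estimate of $w/P$. If $\omega<-1/2$, report $z<0$ and stop. Otherwise put $s=\max(0,\lfloor2\omega-1/2\rfloor)$, write $2r+s=de+r'$ with $0\le r'<d$, and set
$$u\leftarrow2u,\qquad w\leftarrow2w-sP,\qquad y\leftarrow2y+e,\qquad r\leftarrow r'.$$
This preserves the identity for $w$. If $w<0$, then $s=0$ and $w\ge-5P/8$, so the new $w$ lies in $(-2P,0)$. If $w\ge0$, then $2w/P-7/4<s\le2w/P$, so the new $w$ lies in $[0,2P)$. Also $0\le y\le|z|$, and the shares of $y$ stay nonnegative because $e\ge0$.

When $u=P$, the ratio $w/P=z-dy-r$ is an integer, which the leader finds by rounding its estimate. If it is $-1$, then $z<0$. Otherwise it is $0$ or $1$, and the leader adds it to $r$, carrying into $y$ if needed. ∎

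For a box-affine function, it suffices to set aside $\min(x_i,m)$ agents of each type. A mistake in doing so can be detected later, so the program may print before it is sure.

**Lemma 4.4.** *Every box-affine $f$ has a program as in Lemma 4.2 with $\mathbb EG=O(1)$.*

*Proof.* Let $f$ satisfy (2). The program makes repeated *attempts*, each of three steps.

1. Erase all labels. For each type $i$ and each $s=1,\dots,m$, test for unlabelled agents of type $i$. If there are any, select among them and give the flagged agents the label $(i,s)$. If the selection flags nobody, start a new attempt.
2. Let $u_i$ be the number of labels of type $i$ in use. Give the leader the shares $f(u)$. For each $i$ with $u_i=m$, give each unlabelled agent of type $i$ the shares $a_i(u)$. Give all other agents zero, and print.
3. Repeatedly toss, and test whether some label has both a bearer with an odd number and a bearer with an even number. If so, start a new attempt.

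Call an attempt *successful* if every selection flags exactly one agent. This has probability at least $300^{-km}$. In a successful attempt $u_i=\min(x_i,m)$, the printed value is $f(x)$ by (2), and step 3 never ends. If an unsuccessful attempt reaches step 3, some label has two bearers, so each pass ends the attempt with probability at least $1/2$.

Thus, until a successful attempt prints, every block of a suitable constant number of instructions contains such a print with conditional probability bounded away from zero. The position of that print has an exponential tail, uniformly in $x$.

To make the program halt, alternate its instructions with those of a timer. The timer computes the register $P$ of Lemma 4.3 a constant number $C'$ of times and then halts the program. This takes $O(\log n)$ instructions, and at least $C'\log n$. For large $C'$, a successful print precedes halting with probability $1-O(n^{-8})$. ∎

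Almost constant functions need no clock.

**Lemma 4.5.** *Every almost constant $f$ is stably computed with expected convergence time $O(1)$.*

*Proof.* Let $f(x)=b$ for $\|x\|\ge m$. The initial context consists of a leader, a marker, and the output $b$. The leader consumes input molecules until it has $m$ of them, and remembers their multiset $u$. Once it has met the marker, it also emits or absorbs outputs one at a time, moving their counts toward $f(u)$. It keeps track of these counts in its state.

This CRC stably computes $f$, and every execution has a bounded number of reactions. With probability $1-O(1/n)$, the leader collects $m$ inputs before it meets the marker, and the output never changes. Otherwise the remaining expected time is $O(n)$. ∎

We can now assemble the classification.

**Theorem 4.6.** *Let $f:\mathbb N^k\to\mathbb N^l$ be semilinear. The optimal expected convergence time of a CRC that stably computes $f$ is*

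1. *$O(1)$, if $f$ is almost constant;*
2. *$\Theta(\log n)$, if $f$ is box-affine but not almost constant;*
3. *$\Theta(\log^2n)$, if $f$ is not box-affine.*

*The upper bounds use only unimolecular and bimolecular reactions with rate constant $1$. The lower bounds hold even for computation with bounded error. Which case applies is decidable from a description of the graph of $f$.*

*Proof.* The lower bounds are Theorem 3.4. Lemma 4.5 gives the first upper bound, and Lemmas 4.2 and 4.4 give the second.

For the third, apply Lemma 4.3 to each inequality and congruence in (1), which tells the leader $i(x)$. Apply it again to divide each $z_{i(x),j}(x)$ by $d$. Then print and halt. This program uses $O(\log n)$ instructions, so Lemma 4.2 gives time $O(\log^2n)$.

Finally, being almost constant and being box-affine are both expressible in Presburger arithmetic, the latter through the differences $\Delta_{ij}f$. ∎

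## 5 Conclusion

Error-free function computation by CRNs has exactly three optimal speeds. Multiplying by a constant, subtracting a constant, and comparing with a constant can all be done in logarithmic time. Dividing, taking remainders, and comparing two large counts each cost one more logarithmic factor, and neither a leader nor a tolerance for error removes it.

Like the time bound of [8], our results concern convergence, with an initial context and $O(n)$ molecules. We have not treated the time to reach a stable configuration, and our constructions use a leader.

Theorems 3.5 and 4.6 settle which semilinear functions can be approximated in time $o(\log^2n)$ to accuracy $n^\xi$ when $\xi<1/2$. For $\xi>1/2$, positive rational slopes become cheap. It would be interesting to know whether $|x_1-x_2|$ does too.
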